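\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{booktabs}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\polylog}{polylog}
\renewcommand{\epsilon}{\varepsilon}

\title{Superquadratic Lower Bounds for Two-Point Shortest Path Queries}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{shortest paths, polygonal domains, data structure lower bounds}

\begin{document}
\maketitle

\begin{abstract}
We prove the first superquadratic space lower bounds for exact two-point shortest path queries in a polygonal domain with $n$ vertices. This answers a question of de Berg, Miltzow and Staals, who gave a quadratic bound conditioned on the hardness of Hopcroft's problem in the plane. On the Word RAM and the Real RAM, we show that polylogarithmic query time requires $n^{8/3-o(1)}$ space, conditioned on the analogous assumption in higher dimensions. Dimension $6$ already gives an exponent larger than $2$. We also prove unconditional bounds in two models of geometric searching. Up to polylogarithmic factors, a semialgebraic search tree with query time $T=o(n)$ has size $\Omega(n^4/T^2)$. Such a tree therefore needs almost linear query time when it has quadratic size. A structure which discards candidate paths by means of semialgebraic cells needs $\Omega(n^4/T^3)$ cells, however it locates the query among them. All the bounds come from a domain in which two walls of narrow corridors act as a pair of lenses, so that one distance query measures how close a line comes to a Cartesian product of $\Theta(n^2)$ points.
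\end{abstract}

\section{Introduction}

In 1999, Chiang and Mitchell \cite{CM99} showed that a polygonal domain (a polygon with holes) with $n$ vertices can be preprocessed so that the length of a Euclidean shortest path between two query points is found in $O(\log n)$ time. Their data structure uses $O(n^{11})$ space. In comparison, linear space is enough when the polygon has no holes \cite{GH89}, or when one of the two points is fixed and we can store its shortest path map \cite{HS99}.

The exponent was first improved 25 years later by de Berg, Miltzow and Staals \cite{BMS24}. They obtain $O(\log n)$ query time with $O(n^{10+\epsilon})$ space and $O(\log^2 n)$ query time with $O(n^{9+\epsilon})$ space, together with a trade-off for slower queries. Further upper bounds appear in recent work of Wang \cite{Wang26}, and smaller structures are known for queries on the boundary of the domain \cite{BO12,BMS24}. With quadratic space, Guo, Maheshwari and Sack \cite{GMS08} answer a query in $O(\log n)$ time per hole. In the worst case this is no faster than computing the path from scratch.

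Much less is known about lower bounds. De Berg et al.\ \cite[full version]{BMS24} show that polylogarithmic query time requires $\Omega(n^2)$ space, conditioned on the hardness of an integer version of Hopcroft's point-line incidence problem. They conjecture that a superquadratic bound can be obtained and leave this as an open problem. As evidence, they point to a construction of Chiang and Mitchell in which a domain has $\Omega(n^4)$ regions with combinatorially different shortest path maps. As they note, this does not bound the size of a data structure. Indeed, the overlay of a few subdivisions can be very large even though each of them is easy to search separately.

In this work we give three superquadratic bounds. The first holds for arbitrary data structures and is conditioned on the integer Hopcroft problem in higher dimensions. The other two are unconditional, have exponent $4$, and hold in restricted models of geometric searching.

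Our starting point is that the query points need not be joined by a fixed number of good paths, or even by a linear number of relevant ones. We separate them by two walls, each pierced by $n$ corridors at heights given by sets $X$ and $Y$. The lengths of the corridors are tuned so that, for a two-parameter family of queries, the length of the path through corridors $u\in X$ and $v\in Y$ is essentially a known quantity plus a multiple of
\[(v-\mu u-\theta)^2 .\]
Here $\mu$ and $\theta$ are the parameters of the query. A shortest path thus finds the point of $X\times Y$ which is closest to the line $v=\mu u+\theta$, and a domain with $O(n)$ vertices behaves like a range searching instance with $n^2$ points.

Rows of small openings are a familiar source of quartic complexity, going back to the weak visibility regions of Suri and O'Rourke \cite{SO86}. The tuning of the corridors is the thin lens approximation of classical optics \cite{BW99}. Our unconditional bounds follow the tradition of the range searching lower bounds of Chazelle \cite{Cha89}, Chazelle and Rosenberg \cite{CR96} and Erickson \cite{Eri00}. We cannot apply those results directly, because our points must form a Cartesian product and a query only has to find one best path.

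\subsection{Setting and computational models}

We write $\dist(s,t)$ for the length of a shortest path from $s$ to $t$ in a closed polygonal domain $P$.

\subparagraph*{Two-Point Shortest Path:} Preprocess a polygonal domain $P$ with at most $n$ vertices to support queries which, given $s,t\in P$, return $\dist(s,t)$.

\medskip
Our reductions work on both the Word RAM and the Real RAM. They only use the \emph{integer version} of the problem, in which vertices and query points have integer coordinates of absolute value $n^{O(1)}$ and the answer may be wrong by $1$. When we assume a space bound for this version, we assume it for every fixed polynomial bound on the coordinates.

\begin{conjecture}[Integer Hopcroft conjecture in dimension $d$]\label{conj:hopcroft}
Consider the following problem (Hyperplane Incidence): store $N$ hyperplanes in $\R^d$ with integer coefficients, so as to decide if a query point with integer coordinates lies on one of them. For every $\epsilon>0$ there is a $c$ such that, for integers of absolute value at most $N^c$, no data structure solves this problem with $O(N^{d-\epsilon})$ space and polylogarithmic query time.
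\end{conjecture}

The assumption of de Berg et al.\ is of this form with $d=2$. Cuttings solve the problem with $O(N^d)$ space and logarithmic query time \cite{Cha93}, and the exponent $d$ is supported by Erickson's lower bounds for partition graphs \cite{Eri00}. The recent refutation of the 3SUM and APSP conjectures \cite{AV26} is nevertheless a good reason to look for unconditional bounds as well.

We state these in two models. Fix a constant $\kappa$. A set has \emph{complexity} $h$ if it is a Boolean combination of at most $h$ polynomial inequalities of degree at most $\kappa$, with arbitrary real coefficients. We view a query $(s,t)$ as a point of $\R^4$.

A \emph{witness} for $(s,t)$ is a vertex $w$ of $P$ which lies on a shortest path from $s$ to $t$. A short list of vertices containing a witness is enough to answer a query, since we can then minimize $\dist(s,w)+\dist(w,t)$ using the shortest path maps of the vertices. Our models only ask for such a list, and do not charge for these maps.

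\begin{definition}[Search tree]
A search tree of complexity $h$ for $P$ is a rooted tree, with at most two children per node, in which every node $x$ has a region $Q_x\subseteq\R^4$ of complexity $h$. The region of the root is $\R^4$, and the region of any other node is contained in that of its parent. Each leaf may be labeled with a vertex of $P$.

A query visits all nodes whose regions contain it. If $s,t\in P$ do not see each other, then $(s,t)$ must visit a leaf labeled with a witness. The size is the number of nodes, and the query time is the largest number of nodes visited by a query.
\end{definition}

Regions of siblings may overlap, so a query can follow many branches, as it does in a partition tree or a multilevel structure. If the depth is polylogarithmic and each branching is decided by a constant number of algebraic tests, then $h$ is polylogarithmic.

The second model ignores the cost of searching altogether. A \emph{route} is a nonempty sequence of vertices of $P$. A set $C\subseteq\R^4$ \emph{excludes} a route if no query in $C$ has a unique shortest path whose sequence of vertices is that route.

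\begin{definition}[Cell scheme]
A cell scheme of complexity $h$, size $S$ and query time $T$ for $P$ is a family of $S$ subsets of $\R^4$ of complexity $h$, called cells, with the following property. For every query, we can choose at most $T$ cells containing it and at most $T$ vertices, so that every route is excluded by a chosen cell or contains a chosen vertex.
\end{definition}

This describes structures which split the candidates into canonical subsets and find the best candidate of each subset by point location in a lower envelope, which is the approach of \cite{BMS24}. The cells may be found by any means, including hashing, persistence or shared substructures.

\subsection{Main results}

\begin{table}
\centering
\begin{tabular}{llll}
\toprule
\textbf{Model} & \textbf{Query time} & \textbf{Space} & \textbf{Assumption}\\
\midrule
Real RAM \cite{BMS24} & $\polylog n$ & $\Omega(n^2)$ & Hopcroft, $d=2$\\
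\midrule
Word or Real RAM [\S\ref{sec:ram}] & $\polylog n$ & $n^{24/11-o(1)}$ & Hopcroft, $d=6$\\
Word or Real RAM [\S\ref{sec:ram}] & $\polylog n$ & $n^{8/3-o(1)}$ & Hopcroft, all $d$\\
\midrule
Search trees [\S\ref{sec:trees}] & $T=o(n)$ & $\tilde\Omega(n^4/T^2)$ & none\\
Cell schemes [\S\ref{sec:cells}] & $T=o(n)$ & $\tilde\Omega(n^4/T^3)$ & none\\
\bottomrule
\end{tabular}
\caption{The previous and new space lower bounds for Two-Point Shortest Path. The last two rows are stated for polylogarithmic $h$. The $\tilde O$ and $\tilde\Omega$ notations hide polylogarithmic factors.}
\label{tab:results}
\end{table}

Table \ref{tab:results} lists our bounds. We also show that the problem is at least as hard as Collinearity Indexing (Section \ref{sec:example}), for which we know of no structure with polylogarithmic query time and $O(n^{4-\epsilon})$ space. The bounds have the following consequences.
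\begin{itemize}
\item Under Conjecture \ref{conj:hopcroft} for $d=6$, Euclidean queries need polynomially more space than $L_1$ queries, for which $\tilde O(n^2)$ space gives polylogarithmic query time \cite{CKT00}.
\item Under the same assumption, finding the distance between two points needs polynomially more space than deciding if they see each other, for which $O(n^2)$ space is enough \cite{PV96}.
\item A search tree of polylogarithmic complexity and size $O(n^2)$ has query time $\tilde\Omega(n)$. With size $O(n^{2-\epsilon})$ it has query time $\Omega(n)$, which is matched by the tree that simply lists all vertices.
\end{itemize}
We do not obtain an unconditional bound on the RAM, and our bounds for fast queries do not meet the upper bounds quoted above.

\section{The general approach}

\subsection{A domain with two lenses}

Let $0<\delta\le 1$, and let $X,Y\subset[0,1]$ be nonempty sets of at most $n$ numbers each. Assume that both are \emph{$\delta$-separated}, meaning that two elements of the same set differ by at least $\delta$. Let $W=[1/2,3/2]\times[-2,2]$. For $q=(\mu,\theta)\in W$ we define
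\[\Delta_{uv}(q)=|v-\mu u-\theta|,\qquad \Delta(q)=\min_{(u,v)\in X\times Y}\Delta_{uv}(q).\]

Let $H\geq 100/\delta$. The domain $P(X,Y)$ has three rectangular rooms,
\[[-3H,0]\times[-5,9],\qquad [4,H+4]\times[-5,9],\qquad [H+8,3H+8]\times[-5,9].\]
For $u\in X$ and $v\in Y$, define the points
\begin{align*}
a_u&=(0,\ u), & b_u&=\Big(4,\ u+3-\frac{5u^2}{6H}\Big),\\
a'_v&=(H+4,\ v+3), & b'_v&=\Big(H+8,\ v+6-\frac{5v^2}{6H}\Big).
\end{align*}
The \emph{corridor} of $u$ is the parallelogram with two vertical sides of length $\delta/2$ whose upper left corner is $a_u$ and whose lower right corner is $b_u$. The corridor of $v$ is defined in the same way from $a'_v$ and $b'_v$. The corridors are disjoint because $\delta-1/H>\delta/2$. We let $P(X,Y)$ be the union of the rooms and the corridors. It has at most $8n+12$ vertices. See Figure \ref{fig:lens}.

\begin{figure}
\centering
\begin{tikzpicture}[x=0.9cm,y=0.7cm]
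\fill[gray!25] (0,0) rectangle (3.5,4.4);
\fill[gray!25] (4.3,0) rectangle (7.8,4.4);
\fill[gray!25] (8.6,0) rectangle (12.1,4.4);
\foreach \y in {0.7,1.3,1.9,2.5}{
 \fill[gray!25] (3.5,\y-0.25)--(4.3,\y+0.7)--(4.3,\y+0.95)--(3.5,\y)--cycle;
 \fill[gray!25] (7.8,\y+0.45)--(8.6,\y+1.4)--(8.6,\y+1.65)--(7.8,\y+0.7)--cycle;}
\draw[thick] (0.8,2.3) node[left]{$s$}--(3.5,1.3) node[below left]{$a_u$}
 --(4.3,2.0) node[below right]{$b_u$}--(7.8,2.6) node[above left]{$a'_v$}
 --(8.6,3.3) node[above right]{$b'_v$}--(11.2,2.4) node[right]{$t$};
\end{tikzpicture}
\caption{The domain $P(X,Y)$ for $|X|=|Y|=4$ (shaded, not to scale) and a path $\pi_{uv}$.}
\label{fig:lens}
\end{figure}

With $q=(\mu,\theta)\in W$ we associate the query points
\[s(q)=(-H/\mu,\ -\theta/\mu),\qquad t(q)=(H+8+\mu H,\ 6+\theta),\]
which are interior to the first and third rooms. Let $\pi_{uv}(q)$ be the polygonal path through $s(q),a_u,b_u,a'_v,b'_v,t(q)$. It lies in the domain, and the only vertices on it are $a_u,b_u,a'_v,b'_v$. Finally, let
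\[D(q)=10+H\Big(1+\mu+\frac1\mu\Big)+\frac{\theta^2}{2\mu H}.\]

\begin{theorem}\label{thm:lens}
For all $q\in W$, every shortest path from $s(q)$ to $t(q)$ in $P(X,Y)$ is one of the paths $\pi_{uv}(q)$. Moreover, there is an absolute constant $c_0$ such that for all $(u,v)\in X\times Y$,
\[\Big|\,2\mu H\big(|\pi_{uv}(q)|-D(q)\big)-\Delta_{uv}(q)^2\Big|\le \frac{c_0}{H}.\]
\end{theorem}

\begin{proof}
Write $s=s(q)$ and $t=t(q)$. A path from $s$ to $t$ traverses the corridor of some $u\in X$, from a point $p_1$ on its left side to a point $p_2$ on its right side. Later it traverses the corridor of some $v\in Y$, from $p_3$ to $p_4$. It is at least as long as the polygonal path $s\,p_1p_2p_3p_4\,t$, with equality only if the two coincide.

Wherever the $p_i$ lie on their sides, the segments $p_1p_2$ and $p_3p_4$ have slope larger than $1/2$. The other three segments have slope at most $28/H<1/2$ in absolute value. The derivative of the total length with respect to the height of $p_i$ is the sine of the inclination of the incoming segment minus that of the outgoing segment. It is thus negative for $p_1$ and $p_3$, and positive for $p_2$ and $p_4$. The unique minimum is at $(p_1,p_2,p_3,p_4)=(a_u,b_u,a'_v,b'_v)$, which proves the first claim.

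A segment with horizontal extent $w\ge H/2$ and vertical extent $y=O(1)$ has length $w+y^2/(2w)+O(H^{-3})$. We also have $\sqrt{16+(3-e)^2}=5-3e/5+O(e^2)$. Up to errors of $O(H^{-2})$, this gives
\begin{align*}
|sa_u|&=\frac H\mu+\frac{\mu(u+\theta/\mu)^2}{2H}, & |a_ub_u|&=5-\frac{u^2}{2H}, & |b_ua'_v|&=H+\frac{(v-u)^2}{2H},\\
|b'_vt|&=\mu H+\frac{(v-\theta)^2}{2\mu H}, & |a'_vb'_v|&=5-\frac{v^2}{2H}.
\end{align*}
The second claim follows by adding these lengths and using the identity
\[\mu\Big(u+\frac\theta\mu\Big)^2-u^2+(v-u)^2-v^2+\frac{(v-\theta)^2}{\mu}=\frac{(v-\mu u-\theta)^2+\theta^2}{\mu}.\qedhere\]
\end{proof}

We use the theorem in two forms. The first is for reductions on the RAM.

\begin{lemma}\label{lem:oracle}
Let $M=n^{O(1)}$ be a positive integer, and let $X,Y\subset[0,1]$ each consist of at most $n$ multiples of $1/M$. For any tolerance $\gamma=n^{-O(1)}$, there is an instance of the integer version of Two-Point Shortest Path, with at most $8n+12$ vertices, in which one query determines $\Delta(q)$ to within $\gamma$ for any given $q\in W$.
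\end{lemma}

\begin{proof}
Take $\delta=1/M$ and a large enough integer $H=n^{O(1)}$. Scaling by $6H^2M^2$ makes all vertices integral. Rounding the scaled query points to integers, and allowing an error of $1$ in the answer, changes the unscaled distance by $O(H^{-2})$. By Theorem \ref{thm:lens} we learn $\Delta(q)^2$ to within $O(1/H)$, and hence $\Delta(q)$ to within $O(H^{-1/2})$.
\end{proof}

The second form is for the unconditional bounds. For $(u,v)\in X\times Y$, we call $\ell_{uv}=\{q\in W\mid \Delta_{uv}(q)=0\}$ a \emph{line}. It has slope $-u$ and crosses $W$ from its left side to its right side. The \emph{width} of a subset of a line is the measure of its projection on the $\mu$-axis, so a whole line has width $1$. A point $q\in\ell_{uv}$ is \emph{clean} if $\pi_{uv}(q)$ is the unique shortest path from $s(q)$ to $t(q)$.

\begin{lemma}\label{lem:clean}
Let $\delta=1/(2n)$ and $H=n^{40}$, with $n$ large enough. On every line, the points which are not clean have width $O(n^{-17})$.
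\end{lemma}

\begin{proof}
Let $\eta=\sqrt{2c_0/H}=O(n^{-20})$. By Theorem \ref{thm:lens}, a point $q\in\ell_{uv}$ is clean if $\Delta_{u'v'}(q)>\eta$ for all other pairs $(u',v')$. If $u'=u$, then $\Delta_{u'v'}(q)\ge\delta>\eta$. If $u'\ne u$, the slopes differ by at least $\delta$, so the inequality fails on a set of width at most $2\eta/\delta$. There are at most $n^2$ pairs.
\end{proof}

\subsection{An example: Collinearity Indexing}\label{sec:example}

The most direct application is to the following problem.

\subparagraph*{Collinearity Indexing:} Preprocess two sets $X,Y$ of $n$ integers to decide if a query line, given by an equation with integer coefficients, contains a point of $X\times Y$. All integers have absolute value $n^{O(1)}$.

\medskip
In dual form, we ask if a query point is collinear with a point of $\{0\}\times X$ and a point of $\{1\}\times Y$.

\begin{theorem}\label{thm:collinear}
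If the integer version of Two-Point Shortest Path can be solved with space $S(n)\ge n$ and query time $T(n)$, then Collinearity Indexing can be solved with space $O(S(8n+12)\log n)$ and query time $T(8n+12)+\polylog n$.
\end{theorem}

\begin{proof}
We handle axis-parallel lines by binary search. Any other query line has a slope $m$ such that $cm\in[1/2,1]$ for one of $O(\log n)$ numbers $c=\pm2^j$. For each such $c$, we send $X$ and $cY$ into $[0,1]$ by a common map $z\mapsto 1/2+z/U$, where $U=n^{O(1)}$ is a power of two. We then build the domain of Lemma \ref{lem:oracle} for their images.

The query line becomes $v=\mu u+\theta$ with $\mu=cm$. If $|\theta|>2$, it misses the unit square. Otherwise $\Delta(\mu,\theta)$ is a rational number with denominator $n^{O(1)}$, and one distance query decides if it is zero.
\end{proof}

Point location in the arrangement of the $n^2$ dual lines solves Collinearity Indexing with $O(n^4)$ space. Aronov, Ezra, Sharir and Zigdon \cite{AESZ23} obtain much smaller structures with sublinear query time when the dual query point is confined to a fixed curve, but here it ranges over the plane.

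\section{A conditional lower bound on the RAM}\label{sec:ram}

We now encode an arbitrary set of integer hyperplanes as a Cartesian product.

\begin{theorem}\label{thm:ram}
Let $d\ge4$ be an even constant. If the integer version of Two-Point Shortest Path can be solved with $O(n^\sigma)$ space and polylogarithmic query time, then Hyperplane Incidence in dimension $d$, for polynomially bounded integers, can be solved with
\[\tilde O\big(N^{\sigma(3d+4)/8}\big)\]
space and polylogarithmic query time.
\end{theorem}

The plan is to reduce modulo a prime $p$ and view $\mathbb F_p^d$ as a plane over the field with $p^{d/2}$ elements. Each hyperplane then becomes a family of parallel lines. We lift these lines to the real plane through a number field, much as number fields are used to build configurations with many incidences \cite{Cur23}. The next lemma lets us store the offsets of a family as differences of two much smaller sets. We write $\|\cdot\|$ for the maximum norm on $\Z^k$, where $k$ is a constant.

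\begin{lemma}\label{lem:difference}
Let $p$ be a prime, $\chi:\Z^k\to\mathbb F_p$ a nonzero linear form, $z\in\mathbb F_p$ and $R\ge p$. There are sets $X^*,Y^*\subset\Z^k$, each with $O(\sqrt{R^k/p})$ vectors of norm $O(R)$, such that whenever $\|w\|\le R$,
\[\chi(w)=z\iff w\in Y^*-X^*.\]
\end{lemma}

\begin{proof}
For $J\geq1$, let $g=\lceil\sqrt J\,\rceil$ and $I(J)=\{0,1,\dots,g\}\cup\{g,2g,\dots,g^2\}$. Every integer in $[-J,J]$ is a difference of two elements of $I(J)$.

Assume without loss of generality that the first coefficient of $\chi$ is nonzero. Consider the vectors whose last $k-1$ coordinates are in $I(R)$ and whose first coordinate is in $p\cdot I(R/p+1)+\{0,\dots,p-1\}$. Let $Y^*$ consist of those on which $\chi$ equals $z$, and $X^*$ of those on which it equals $0$. In either set, the last $k-1$ coordinates determine the first one modulo $p$. This gives the bound on the sizes, and clearly $\chi$ equals $z$ on $Y^*-X^*$.

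Now let $\|w\|\le R$ and $\chi(w)=z$. For $i\geq 2$, choose $y_i,x_i\in I(R)$ with $y_i-x_i=w_i$. Let $r,r'\in\{0,\dots,p-1\}$ be the residues which this forces on $y_1$ and $x_1$. Then $w_1-(r-r')=jp$ for an integer $j$ with $|j|\le R/p+1$. Writing $j$ as a difference of two elements of $I(R/p+1)$ completes $y$ and $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ram}]
Let $k=d/2$. Fix a real algebraic integer $\xi$ which generates a cyclic extension of $\mathbb Q$ of degree $k$. Such an extension exists inside any cyclotomic field of prime conductor congruent to $1$ modulo $2k$. By Chebotarev's density theorem \cite{Neu99}, the minimal polynomial of $\xi$ is irreducible modulo a set of primes of positive density. We call these primes \emph{suitable}.

We identify $\Z[\xi]\subset\R$ with $\Z^k$ through the basis $1,\xi,\dots,\xi^{k-1}$. Then $\|ww'\|=O(\|w\|\,\|w'\|)$. Also, every nonzero $w\in\Z[\xi]$ satisfies
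\begin{equation}\label{eq:norm}
|w|=\Omega(\|w\|^{1-k}),
\end{equation}
because the product of its conjugates is a nonzero integer and each conjugate has absolute value $O(\|w\|)$.

\medskip\noindent\emph{Step 1: reducing modulo a prime.}
Write the hyperplanes as $\langle\nu,\cdot\rangle=z$. If a query point $o$ lies on none of them, then each of the $N$ nonzero integers $\langle\nu,o\rangle-z$ has $O(1)$ prime factors larger than $N$. For a large enough constant $C$, a random suitable prime in $[CN\log N,\,2CN\log N]$ thus divides none of them with probability at least $1/2$.

There are $N^{O(1)}$ possible queries. Hence there is a list of $O(\log N)$ such primes with the following property: a query lies on a hyperplane if and only if, for every $p$ in the list, it satisfies one of the equations modulo $p$. It remains to decide this for one prime $p=\tilde O(N)$. Equations with $\nu\equiv0\pmod p$ do not depend on the query, so we assume that there are none.

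\medskip\noindent\emph{Step 2: from hyperplanes to parallel lines.}
The ring $F=\Z[\xi]/(p)$ is a field with $p^k$ elements. We reduce the coordinates of $o$ to $\{0,\dots,p-1\}$, and read the first $k$ and the last $k$ of them as elements $A,B\in\Z[\xi]$.

Fix a hyperplane. Every $\mathbb F_p$-linear form on $F^2$ can be written using the trace of $F$ over $\mathbb F_p$. So there is a nonzero pair $(f,g)\in F^2$ such that $\langle\nu,o\rangle\equiv\Tr(fA+gB)$ for all $o$.

There are $(\lfloor\sqrt p\rfloor+1)^{2k}>|F|$ pairs $(\alpha,\beta)\in\Z[\xi]^2$ with coordinates in $\{0,\dots,\lfloor\sqrt p\rfloor\}$. Two of them give the same value of $\alpha g-\beta f$ in $F$. Their difference is a pair $(\alpha,\beta)$ with $\|\alpha\|,\|\beta\|\le\sqrt p$, which is nonzero in $F^2$ and satisfies $\alpha g=\beta f$ in $F$. Hence $(f,g)=\phi\cdot(\alpha,\beta)$ for some nonzero $\phi\in F$.

Let $\chi(w)=\Tr(\phi w)$, which is a nonzero linear form. The equation of the hyperplane modulo $p$ is now $\chi(\alpha A+\beta B)=z$, and $\|\alpha A+\beta B\|\le R$ for some $R=\Theta(p^{3/2})$. By Lemma \ref{lem:difference}, it is equivalent to
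\begin{equation}\label{eq:family}
\alpha A+\beta B\in Y^*-X^*,
\end{equation}
where $X^*$ and $Y^*$ have $O(p^{3k/4-1/2})$ elements. From now on we read \eqref{eq:family} as a statement about real numbers. Over all hyperplanes, the total size of these sets is at most
\[n=\tilde O(N^{3k/4+1/2})=\tilde O(N^{(3d+4)/8}).\]

\medskip\noindent\emph{Step 3: merging the families into one product.}
We treat the hyperplanes with $|\alpha|\le|\beta|$. The others go in a second structure, with the roles of $A$ and $B$ exchanged. Let $A'=4A$ and $B'=B-2A$. For the $r$-th hyperplane, let
\[\gamma_r=\frac{2+\alpha/\beta}{4}\in\Big[\frac14,\frac34\Big],\qquad X_r=X^*/\beta,\qquad Y_r=Y^*/\beta.\]
Then \eqref{eq:family} holds if and only if the residual $y-x-\gamma_rA'-B'$ is zero for some $x\in X_r$ and $y\in Y_r$. By \eqref{eq:norm}, there is an integer $U=N^{O(1)}$, with $U\ge N$, which bounds the absolute values of $A'$, $B'$ and all these $x$ and $y$, and such that every nonzero residual has absolute value at least $1/U$.

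Choose distinct multiples $\tilde\gamma_r$ of $U^{-4}$ with $|\tilde\gamma_r-\gamma_r|\le U^{-3}$. This is possible because $U\ge N$. Define
\[X=\bigcup_r\big(\tilde\gamma_r+U^{-6}X_r\big),\quad Y=\bigcup_r\big(\tilde\gamma_r+U^{-6}Y_r\big),\quad \mu=1+U^{-6}A',\quad\theta=U^{-6}B'.\]
For large $N$ we have $X,Y\subset[0,1]$ and $(\mu,\theta)\in W$. For $u=\tilde\gamma_r+U^{-6}x$ and $v=\tilde\gamma_{r'}+U^{-6}y$,
\[v-\mu u-\theta=(\tilde\gamma_{r'}-\tilde\gamma_r)+U^{-6}(y-x-\gamma_rA'-B')+O(U^{-8}).\]
If $r\neq r'$, the absolute value of this expression is at least $U^{-4}-O(U^{-5})$. So $\Delta(\mu,\theta)=O(U^{-8})$ if \eqref{eq:family} holds for one of the hyperplanes, and $\Delta(\mu,\theta)\ge U^{-7}-O(U^{-8})$ otherwise. This remains true after rounding $\mu$, $\theta$ and the elements of $X$ and $Y$ to multiples of $U^{-8}$. By Lemma \ref{lem:oracle}, one distance query distinguishes the two cases.

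In total we store $O(\log N)$ domains with $O(n)$ vertices each. A query takes one distance query in each of them and polylogarithmic additional time.
\end{proof}

Conjecture \ref{conj:hopcroft} in dimension $d$ thus forces $\sigma\ge 8d/(3d+4)$, and we get the following.

\begin{corollary}
Let $\epsilon>0$ and consider data structures for Two-Point Shortest Path with polylogarithmic query time. If the Integer Hopcroft conjecture holds in dimension $6$, then none uses $O(n^{24/11-\epsilon})$ space. If it holds in infinitely many even dimensions, then none uses $O(n^{8/3-\epsilon})$ space.
\end{corollary}

The full strength of the conjecture is not needed to pass the quadratic bound. It suffices that, in some even dimension $d\geq 6$, Hyperplane Incidence has a space exponent larger than $3d/4+1$.

\section{An unconditional lower bound for search trees}\label{sec:trees}

In this section and the next, $n$ is the number of corridors in each wall. We use $\delta=1/(2n)$ and $H=n^{40}$, and we assume that $n$ is large enough in terms of $\kappa$. Hidden constants may depend on $\kappa$.

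\begin{theorem}\label{thm:tree}
There is a polygonal domain with $8n+12$ vertices for which every search tree of complexity $h$, size $S$ and query time $T\le n/64$ satisfies
\[S\cdot T^2=\Omega\left(\frac{n^4}{h^{18}\log^3n}\right).\]
\end{theorem}

We first introduce some notation. Call a set \emph{simple} if the number and the degrees of the polynomials defining it are bounded in terms of $\kappa$. The bound may increase a constant number of times during a proof. We use the following standard facts \cite{BPR06,Mat02}.
\begin{itemize}
\item[(F1)] A set defined by a fixed first-order formula from simple sets and real parameters is simple. A simple subset of $\R$ is a union of $O(1)$ intervals.
\item[(F2)] A planar set defined by $h$ polynomials of constant degree is a disjoint union of $O(h^3)$ connected simple sets (cylindrical decomposition).
\item[(F3)] The simple sets cut out $m^{O(1)}$ different subsets of any $m$ points in the plane.
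\item[(F4)] Inside a fixed bounded window, the boundary of a simple planar set meets $O(1/g)$ squares of a grid with spacing $g\le1$.
\end{itemize}

The \emph{trace} of a set $Q\subseteq\R^4$ is $\{q\in W\mid(s(q),t(q))\in Q\}$. If $Q$ has complexity $h$, then after clearing powers of $\mu$, its trace is defined by $h+4$ polynomials of degree at most $2\kappa$. By (F2), it splits into at most $K=O(h^3)$ simple \emph{pieces}.

For $C\subseteq W$ and real numbers $u,v$, let $\lambda_C(u,v)$ be the measure of $\{\mu\mid(\mu,v-\mu u)\in C\}$. For $(u,v)\in X\times Y$, this is the width of $\ell_{uv}\cap C$. If $C$ is simple, then $\lambda_C(u,v)$ is the total length of $O(1)$ intervals, and the graph of $\lambda_C$ is simple by (F1).

A \emph{row} is a set of pairs of the form $\{u\}\times Y$ or $X\times\{v\}$. We first bound how much of a row a simple set can cover.

\begin{lemma}\label{lem:row}
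Let $X$ and $Y$ be $\frac1{2n}$-separated. For every simple $C\subseteq W$, every $L\geq0$ and every row $\Lambda$,
\[\sum_{(u,v)\in\Lambda}\min\{\lambda_C(u,v),L\}\le 4n\area(C)+O(L).\]
\end{lemma}

\begin{proof}
Let $f$ be the function of one real variable obtained from $\lambda_C$ by fixing the coordinate which is common to the row. By Fubini's theorem, $\int f=\area(C)$ if $u$ is fixed. If $v$ is fixed, then $\int f\le2\area(C)$ because $\mu\ge1/2$. For $\tau>0$, the set $\{f\geq\tau\}$ is a union of $O(1)$ intervals. It thus contains at most $2n\,|\{f\ge\tau\}|+O(1)$ elements of a $\frac1{2n}$-separated set. Integrating over $0<\tau\le L$ gives the result.
\end{proof}

Next we choose $X$ and $Y$ so that a set of small area cannot contain long parts of many lines. This is a Heilbronn-type property like those used in \cite{Cha89,CR96}, but it has to be obtained from only $2n$ random choices.

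\begin{lemma}\label{lem:spread}
There are $\frac1{2n}$-separated sets $X,Y\subset[0,1]$ of size $n$, and an integer $m_0=O(\log n)$, such that the following holds. If $C\subseteq W$ is simple, $0<L\le1$ and $\area(C)\le L^{3/2}/n$, then at most $m_0$ pairs $(u,v)\in X\times Y$ satisfy $\lambda_C(u,v)\geq L$.
\end{lemma}

\begin{proof}
For such $C$ and $L$, consider the simple set $E=\{(u,v)\in[0,1]^2\mid\lambda_C(u,v)\geq L\}$. We first bound its area. Let $J(u,v)=\{\mu\mid(\mu,v-\mu u)\in C\}$. The map $(u,v)\mapsto(v-\mu u,\,v-\mu'u)$ has Jacobian $|\mu-\mu'|$, so
\[\area(C)^2=\iint_{\R^2}\ \iint_{J(u,v)^2}|\mu-\mu'|\,d\mu\,d\mu'\ du\,dv.\]
If $J$ has measure at least $L$, then $\int_J|\mu-\mu'|\,d\mu'\ge L^2/4$ for every $\mu$. The inner double integral is therefore at least $L^3/4$ on $E$, and $\area(E)\le4\area(C)^2/L^3\le4/n^2$.

Let $G$ be the grid of spacing $1/(2n^2)$ in $[0,1]^2$. By (F4),
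\[|E\cap G|\le 4n^4\area(E)+O(n^2)\le c_1n^2\]
for a constant $c_1$. By (F3), there are $n^{O(1)}$ possible sets $E\cap G$.

For $0\le i<n$, put the number $i/n+r_i/(2n^2)$ in $X$, where the $r_i$ are independent and uniform in $\{0,\dots,n-1\}$. Choose $Y$ independently in the same way. Both sets are $\frac1{2n}$-separated and $X\times Y\subseteq G$.

Call a set of points a \emph{matching} if no two of them agree in either coordinate. A given matching of $k$ grid points is contained in $X\times Y$ with probability at most $n^{-2k}$. Hence $E\cap(X\times Y)$ contains a matching of size $k$ with probability at most $c_1^k/k!$. For $k=\lceil\log n\rceil$ this is $n^{-\omega(1)}$, so we can fix $X$ and $Y$ for which it happens for no $E$.

Finally, $\area(C)\le L/n$, so Lemma \ref{lem:row} shows that every row has $O(1)$ pairs in $E$. The fewer than $2k$ rows through a maximal matching cover $E\cap(X\times Y)$. This set therefore has $O(\log n)$ elements.
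\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Take $X$ and $Y$ from Lemma \ref{lem:spread} and consider a search tree for $P(X,Y)$. We replace each region $Q_x$ by its trace. Every point of $W$ lies in at most $T$ regions and $\area(W)=4$, so
\begin{equation}\label{eq:area}
\sum_x\area(Q_x)\le4T.
\end{equation}

Let $m=Km_0+1$, where we take $m_0\geq1$. We can assume $m\le n^2$, as the claimed bound is trivial otherwise. For a node $x$, let $L_x$ be the $m$-th largest of the $n^2$ widths $\lambda_{Q_x}(u,v)$. We claim that
\begin{equation}\label{eq:node}
\area(Q_x)\ge\frac{(L_x/K)^{3/2}}{n}.
\end{equation}
This is clear if $L_x=0$. Otherwise, each of $m$ lines has width at least $L_x/K$ in one of the pieces of $Q_x$. Some piece serves more than $m_0$ of these lines, and Lemma \ref{lem:spread} gives \eqref{eq:node}.

We now show that $\sum_xL_x$ is large. Call a line \emph{heavy} at $x$ if its width in $Q_x$ is larger than $L_x$. Fewer than $m$ lines are heavy at any node. No line is heavy at the root, where all widths equal $1$.

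By Lemma \ref{lem:clean}, the clean points of all lines have total width at least $n^2/2$. A clean point of $\ell_{uv}$ lies in the region of a leaf $z$ labeled with $a_u$, $b_u$, $a'_v$ or $b'_v$. Fix such a leaf, and charge the point as follows.
\begin{itemize}
\item If $\ell_{uv}$ is not heavy at $z$, charge the point to $z$. The lines charged to $z$ in this way belong to one row, determined by its label, and each contributes at most $\min\{\lambda_{Q_z}(u,v),L_z\}$. Applying Lemma \ref{lem:row} to each piece of $Q_z$ bounds the total by $4n\area(Q_z)+O(KL_z)$.
\item If $\ell_{uv}$ is heavy at $z$, then the path from $z$ to the root contains a node $y$, with parent $x$, such that the line is heavy at $y$ and not at $x$. Charge the point to the edge from $y$ to $x$. Fewer than $m$ lines are charged to this edge. Each contributes at most $L_x$, since the charged points lie in $Q_x$.
\end{itemize}
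Every node has at most two children. Using \eqref{eq:area}, we get
\[\frac{n^2}2\le 16nT+O(m)\sum_xL_x.\]
Since $16nT\le n^2/4$, it follows that $\sum_xL_x=\Omega(n^2/m)$.

By \eqref{eq:area}, \eqref{eq:node} and convexity,
\[4T\ge\frac{1}{nK^{3/2}}\sum_xL_x^{3/2}\ge\frac{\big(\sum_xL_x\big)^{3/2}}{nK^{3/2}S^{1/2}}.\]
Hence $ST^2=\Omega(n^4/(Km)^3)$, and $Km=O(h^6\log n)$.
\end{proof}

The query time enters only through \eqref{eq:area}. The bound thus also holds when $T$ is the average number of nodes visited by $(s(q),t(q))$ for a uniformly random $q\in W$. Up to polylogarithmic factors, it is the trade-off known for planar simplex range searching on $n^2$ points \cite{Mat93}, so we do not expect this family of queries to yield a larger exponent.

\section{An unconditional lower bound for cell schemes}\label{sec:cells}

A cell scheme pays only for the cells that a query uses. The argument by areas is no longer available, and we count corners of cells instead.

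\begin{theorem}\label{thm:cells}
There is a polygonal domain with $8n+12$ vertices for which every cell scheme of complexity $h$, size $S$ and query time $1\le T\le n/12$ satisfies
\[S\cdot T^3=\Omega\left(\frac{n^4}{h^3}\right).\]
\end{theorem}

We take $X=Y=\{1/n,2/n,\dots,1\}$. As in Erd\H{o}s's construction for point-line incidences (see \cite{Mat02}), the lines then have many points of high multiplicity. Call a point \emph{rich} if it is of the form
\[\Big(\frac ab,\ \frac{bj-ai}{bn}\Big),\qquad \frac b2<a\le b\le\frac n{12T},\quad \gcd(a,b)=1,\quad 1\le i\le b,\quad 1\le j\le\frac n2,\]
for integers $a,b,i,j$. Different choices give different points, so there are $\Omega((n/T)^3\cdot n)=\Omega(n^4/T^3)$ rich points. Each is at distance at least $1/(2n)$ from the boundary of $W$. It lies on the $6T$ lines $\ell_{uv}$ with
\[(u,v)=\Big(\frac{i+kb}n,\frac{j+ka}n\Big),\qquad 0\le k<6T,\]
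and no two of these pairs share a coordinate.

Let $r=n^{-5}$, and measure distances in the maximum norm. A rich point $z$ is an \emph{upper corner} of a set $C\subseteq W$ if $C$ has a point within distance $r$ of $z$, and $C$ lies below three lines $\ell_{uv}$ through $z$. Lower corners are defined symmetrically.

\begin{lemma}\label{lem:corners}
A simple set $C\subseteq W$ has $O(1)$ upper and lower corners.
\end{lemma}

\begin{proof}
We treat upper corners, the other case being symmetric. The function
\[g(u)=\sup_{(\mu,\theta)\in C}(\theta+\mu u)\]
is convex, and its graph is simple by (F1). Let $z=(\mu_z,\theta_z)$ be an upper corner. Since $C$ has a point near $z$,
\begin{equation}\label{eq:below}
g(u)\ge\theta_z+\mu_zu-2r\qquad\text{for all }u\in[0,1].
\end{equation}
The three lines give values $u_1<u_2<u_3$ in $X$ at which $g(u)\le\theta_z+\mu_zu$. Let $w_z=u_2$. By convexity,
\begin{equation}\label{eq:above}
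g(u)\le\theta_z+\mu_zu\qquad\text{for all }u\in[w_z-1/n,\ w_z+1/n].
\end{equation}
Define the nondecreasing function $\psi(w)=n\,(g(w+1/n)-g(w))$. By \eqref{eq:below} and \eqref{eq:above}, both $\psi(w_z)$ and $\psi(w_z-1/n)$ are within $2rn$ of $\mu_z$. So $w_z$ belongs to the set
\[\{w\in\R\mid\psi(w)-\psi(w-1/n)\le4rn\},\]
which is a union of $O(1)$ intervals by (F1).

It suffices to show that two upper corners $z,z'$ coincide if $w_z$ and $w_{z'}$ lie in the same interval. We can go from $w_z$ to $w_{z'}$ in at most $n$ steps of length $1/n$ inside this interval. Therefore
\[|\mu_z-\mu_{z'}|\le4rn^2+4rn<n^{-2}.\]
Both numbers are fractions with denominator at most $n$, so they are equal, say to $a/b$. Now \eqref{eq:below} for $z'$ and \eqref{eq:above} for $z$, both at $u=w_z$, give $\theta_{z'}\le\theta_z+2r$. By symmetry $|\theta_z-\theta_{z'}|\le2r$. Both numbers are multiples of $1/(bn)$, so $z=z'$.
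\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cells}]
Consider a cell scheme for $P(X,Y)$. The traces of its cells split into at most $KS$ simple pieces. We can assume $KS\le n^4$, as otherwise we are done.

Let $\rho=n^{-15}$. For a piece $C$, let $C^-$ be the set of points whose closed ball of radius $\rho$ is contained in $C$. By (F1) and (F2), the set $C^-$ splits into $O(1)$ connected simple sets, which we call \emph{cores}. By (F4), $\area(C\setminus C^-)=O(\rho)$. The union $B$ of all sets $C\setminus C^-$ thus has area $O(n^{-11})$, which is less than $r^2$.

If a cell excludes the route $(a_u,b_u,a'_v,b'_v)$, then its cores are disjoint from $\ell_{uv}$. Indeed, this line has slope at most $1$ in absolute value. If it met a core, the trace of the cell would contain a part of it of width $2\rho$. By Lemma \ref{lem:clean} this part would contain a clean point, and the route would not be excluded.

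Let $z$ be a rich point. Choose $q\in W\setminus B$ within distance $r$ of $z$, and consider the cells and vertices chosen for the query $(s(q),t(q))$. The routes of the $6T$ lines through $z$ listed above are vertex-disjoint. At least $5T$ of them therefore avoid the chosen vertices, and one of the chosen cells excludes at least five of them.

Since $q\notin B$, the point $q$ lies in a core of this cell. The core is connected and misses five lines through $z$, so it lies below three of them or above three of them. In other words, $z$ is a corner of the core.

Every rich point is thus a corner of one of $O(KS)$ cores. By Lemma \ref{lem:corners}, $KS=\Omega(n^4/T^3)$.
\end{proof}

Combining this with Theorem \ref{thm:tree}, we get the following.

\begin{corollary}
In the worst case over polygonal domains with $n$ vertices, search trees and cell schemes with polylogarithmic complexity and query time have size $\tilde\Omega(n^4)$. With polylogarithmic complexity and size $\tilde O(n^2)$, the query time is $\tilde\Omega(n)$ for search trees and $\tilde\Omega(n^{2/3})$ for cell schemes.
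\end{corollary}

As in Lemma \ref{lem:oracle}, the domains in both theorems can be scaled to have integer vertices with $O(\log n)$-bit coordinates.

\end{document}
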